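\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H_\phi}
\newcommand{\ep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title[Exact laws for Hermite processes]{Exact laws for the local times and sample paths of Hermite processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a Hermite process of arbitrary order $q\ge1$ and Hurst index $H\in(1/2,1)$; the case $q=2$ is the Rosenblatt process. We show that $Z$ has a jointly continuous local time and find its exact local and uniform moduli of continuity in time. We also obtain Chung's law, the exact modulus of non-differentiability and the exact Hausdorff measure of the level sets. All these limits are expressed through a large deviation constant and a small ball constant, whose existence we establish. The main tools are a representation of $Z$ by a white noise on the set of intervals, and reflection positivity.
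\end{abstract}
\maketitle

\section{Introduction}

Fix an integer $q\ge1$ and $H\in(\frac12,1)$, and put $\beta=2(1-H)/q$. The Hermite process $Z=(Z_t)_{t\in\R}$ is the continuous version of
\begin{equation}\label{eq:def}
Z_t=c_{q,H}\,I_q\Big(\int_0^t\prod_{j=1}^q(u-x_j)_+^{-(1+\beta)/2}\,du\Big),
\end{equation}
where $I_q$ is the multiple Wiener--It\^o integral in the variables $x_1,\dots,x_q$ and $c_{q,H}>0$ is such that $\E Z_1^2=1$. It is $H$-self-similar, has stationary increments, and arises in the non-central limit theorems of \cite{DM,Taqqu}. For $q=1$ it is fractional Brownian motion, and for $q=2$ it is the Rosenblatt process.

We are interested in the local time $L(x,B)$ of $Z$, that is, the density at $x$ of the measure $A\mapsto|\{t\in B:Z_t\in A\}|$. For a compact interval $J$ we write
\[
L^*(J)=\sup_{x\in\R}L(x,J),\qquad \osc(J)=\max_JZ-\min_JZ,
\]
and we abbreviate $L(x,t)=L(x,[0,t])$.

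For fractional Brownian motion, precise results on these quantities are available. They include H\"older conditions for the local time \cite{Xiao}, its large deviations \cite{CLRS}, the Hausdorff measure of the zero set \cite{BM}, Chung's law \cite{MR} and the existence of the small ball constant \cite{LL}. For $q=2$, Kerchev, Nourdin, Saksman and Viitasaari \cite{KNSV} proved that $L$ is jointly continuous and that, almost surely,
\[
\limsup_{r\to0}\frac{L^*([s-r,s+r])}{r^{1-H}(\log\log r^{-1})^{2H}}\le C_1,\qquad
\limsup_{r\to0}\sup_{s\in I}\frac{L^*([s-r,s+r])}{r^{1-H}(\log r^{-1})^{2H}}\le C_2 .
\]
Sottinen, S\"onmez and Viitasaari \cite[Proposition 2.10]{SSV} lowered both exponents from $2H$ to $H$ and expected their bounds to be sharp. Hinz, T\"olle and Viitasaari \cite{HTV} extended the resulting lower bounds on oscillations to vectors of Rosenblatt processes. These results are one-sided, and we know of no matching bounds in the opposite direction. For $q\ge3$ we know of no proof that $L$ is jointly continuous. Lower bounds on oscillations were obtained without local times by Ayache \cite{Ayache}. The finite-dimensional distributions were only recently shown to have densities \cite{LNNT1}, and then smooth densities (see \cite{LNNT2} for $q=2$ and \cite{Mold} for all $q$).

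Following Berman \cite{Berman}, we approach the local time through the Fourier transform. The estimate that opens this route for every $q$ is the following. Throughout, $c$ and $C$ are positive constants that may change from line to line. They depend only on $q$, $H$ and auxiliary parameters that have been fixed.

\begin{proposition}\label{prop:fourier}
There is $c>0$ such that, for all $n\ge1$, $t_0<\dots<t_n$ and $v\in\R^n$,
\[
\Big|\E\exp\Big(i\sum_{j=1}^nv_j(Z_{t_j}-Z_{t_{j-1}})\Big)\Big|
\le\prod_{j=1}^n\exp\big(-\lfloor c|v_j|^{1/H}(t_j-t_{j-1})\rfloor\big).
\]
\end{proposition}

Since $1/H>1$, the finite-dimensional densities are in fact restrictions of entire functions. Our first theorem introduces the two constants that govern all later statements.

\begin{theorem}\label{thm:tails}
The process $Z$ has a local time that is almost surely jointly continuous. There are $\theta,\kappa\in(0,\infty)$, depending only on $q$ and $H$, such that
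\begin{align}
\lim_{u\to\infty}\frac{\log\PP(L^*([0,1])\ge u)}{u^{1/H}}
&=\lim_{u\to\infty}\frac{\log\PP(L(0,[0,1])\ge u)}{u^{1/H}}=-\theta,\label{eq:theta}\\
\lim_{\ep\to0}\ep^{1/H}\log\PP\Big(\sup_{[0,1]}|Z|\le\ep\Big)
&=\lim_{\ep\to0}\ep^{1/H}\log\PP\big(\osc([0,1])\le2\ep\big)=-\kappa.\label{eq:kappa}
\end{align}
\end{theorem}

The main result turns the H\"older conditions of \cite{KNSV,SSV} into equalities, for every order $q$.

\begin{theorem}\label{thm:main}
For each $s\in\R$ and each compact interval $I$ of positive length, almost surely,
\begin{align*}
\limsup_{r\to0}\frac{L^*([s-r,s+r])}{r^{1-H}(\log\log r^{-1})^{H}}&=2^{1-H}\theta^{-H},\\
\lim_{r\to0}\,\sup_{t\in I}\frac{L^*([t-r,t+r])}{r^{1-H}(\log r^{-1})^{H}}&=2^{1-H}\theta^{-H}.
\end{align*}
\end{theorem}

The local time can also be recovered from the level sets. Let $\HH$ be the Hausdorff measure with gauge $\phi(r)=r^{1-H}(\log\log r^{-1})^H$, defined through the sums $\sum_i\phi(\operatorname{diam}U_i)$.

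\begin{theorem}\label{thm:hausdorff}
For each $x\in\R$, almost surely,
\begin{equation}\label{eq:haus}
\HH\big(Z^{-1}(x)\cap B\big)=\theta^HL(x,B)\qquad\text{for all Borel sets }B\subset\R.
\end{equation}
\end{theorem}

Finally, we determine how slowly the paths can oscillate.

\begin{theorem}\label{thm:chung}
For each $s\in\R$ and each compact interval $I$ of positive length, almost surely,
\[
\liminf_{r\to0}\sup_{|h|\le r}\frac{|Z_{s+h}-Z_s|}{r^H(\log\log r^{-1})^{-H}}
=\lim_{r\to0}\,\inf_{t\in I}\sup_{|h|\le r}\frac{|Z_{t+h}-Z_t|}{r^H(\log r^{-1})^{-H}}=(2\kappa)^H .
\]
\end{theorem}

Theorems \ref{thm:hausdorff} and \ref{thm:chung} are exact counterparts of \cite[Corollaries 1.6 and 1.7]{KNSV}. We do not compute $\theta$ or $\kappa$; to our knowledge their values are unknown even for $q=1$.

Two ideas carry the proofs. First, we realize $Z$ by a white noise on the set of intervals, as in Takenaka's integral-geometric construction \cite{Takenaka}. Increments over non-overlapping intervals then become conditionally independent polynomials in single Gaussian variables. This replaces the spectral analysis of \cite{KNSV}, which is specific to $q=2$. Conditioning on all but a few Gaussian coordinates is a classical device \cite{DLS}, and independent parts of the increments were also used in \cite{Ayache}. Second, $Z$ is reflection positive. We use this property, and the chessboard method of Fr\"ohlich, Israel, Lieb and Simon \cite{FILS}, in place of the Gaussian comparison inequalities used when $q=1$.

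Section \ref{sec:fourier} contains the Fourier estimates, and Section \ref{sec:moments} the construction of the local time. Theorem \ref{thm:tails} is proved in Section \ref{sec:tails} and the other theorems in Section \ref{sec:proofs}. Three structural lemmas are stated where they are needed and proved in Section \ref{sec:technical}, independently of the rest. That section also specifies the realization of $Z$ with which we work.

\section{Decay of the Fourier transform}\label{sec:fourier}

Write $\Delta(J)=Z_t-Z_s$ for $J=[s,t]$. Two intervals \emph{overlap} if their interiors meet. The first structural lemma is the following.

\begin{lemma}\label{lem:poly}
There is $a_0>0$ with the following property. For non-overlapping compact intervals $J_1,\dots,J_m$ of positive length, there are independent standard Gaussian variables $g_1,\dots,g_m$ and a $\sigma$-field $\mathcal G$ independent of them such that:
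\begin{enumerate}
\item[(i)] $\Delta(J_k)=P_k(g_k)$, where $P_k$ is a polynomial of degree $q$ with $\mathcal G$-measurable coefficients and leading coefficient $a_0|J_k|^H$;
\item[(ii)] $\Delta(J)$ is $\mathcal G$-measurable if $J$ overlaps none of the $J_k$.
\end{enumerate}
\end{lemma}

If $g$ is standard Gaussian and $P$ is a real polynomial of degree $q$ with leading coefficient $\lambda$, then
\begin{equation}\label{eq:vdc}
|\E e^{iP(g)}|\le C|\lambda|^{-1/q},\qquad \PP(|P(g)|\le w)\le C(w/|\lambda|)^{1/q}.
\end{equation}
Indeed, van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Stein} gives $|\int_a^be^{iP}|\le C|\lambda|^{-1/q}$ for all $a<b$, and the Gaussian density is a mixture of indicators of intervals with finite total weight. For the second bound, $|P(x)|\le w$ forces $x$ to lie within $(w/|\lambda|)^{1/q}$ of a complex root of $P$.

\begin{proof}[Proof of Proposition \ref{prop:fourier}]
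Put $m_j=\lfloor c|v_j|^{1/H}(t_j-t_{j-1})\rfloor$. Whenever $m_j\ge1$, cut $[t_{j-1},t_j]$ into $m_j$ equal pieces, and apply Lemma \ref{lem:poly} to all these pieces. For a piece $J$ of the $j$th interval, $v_j\Delta(J)$ has leading coefficient of modulus $a_0|v_j||J|^H\ge a_0c^{-H}$. If $c$ is small, \eqref{eq:vdc} gives $|\E[e^{iv_j\Delta(J)}\mid\mathcal G]|\le e^{-1}$. The increments over the pieces are conditionally independent, and the increments with $m_j=0$ are $\mathcal G$-measurable. So the conditional characteristic function has modulus at most $\exp(-\sum_jm_j)$.
\end{proof}

The same subdivision, with the second bound in \eqref{eq:vdc}, shows that for non-overlapping intervals $J_k$ and $w>0$,
\begin{equation}\label{eq:anti}
\PP\big(\osc(J_k)\le w\text{ for all }k\big)\le\exp\Big(-\sum_k\lfloor c\,w^{-1/H}|J_k|\rfloor\Big).
\end{equation}
We next integrate the Fourier bound by the usual computation, as in \cite{Xiao,SSV}.

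\begin{proposition}\label{prop:int}
Let $0\le\gamma<\frac{1-H}{2H}$ and $\alpha=1-H(1+\gamma)$. For $n\ge1$ and $0\le s<t$,
\[
\int_{[s,t]^n}\int_{\R^n}\prod_{j=1}^n|\xi_j|^\gamma\,\Big|\E\exp\Big(i\sum_{j=1}^n\xi_jZ_{t_j}\Big)\Big|\,d\xi\,dt_1\cdots dt_n
\le C^nn^{nH(1+\gamma)}(t-s)^{n\alpha}.
\]
\end{proposition}

\begin{proof}
At the cost of a factor $n!$, assume $s=t_0<t_1<\dots<t_n$. Put $d_j=t_j-t_{j-1}$, $v_j=\xi_j+\dots+\xi_n$ and $v_{n+1}=0$. Proposition \ref{prop:fourier} for the times $0,t_1,\dots,t_n$ bounds the characteristic function by $e^n\prod_j\exp(-c|v_j|^{1/H}d_j)$, since $t_1\ge d_1$. Moreover, $\prod_j|v_j-v_{j+1}|^\gamma$ is at most a sum of $2^n$ products $\prod_j|v_j|^{\gamma_j}$ with $\gamma_j\in\{0,\gamma,2\gamma\}$ and $\sum_j\gamma_j=n\gamma$. For each product, the integral in $v$ is at most $C^n\prod_jd_j^{-H(1+\gamma_j)}$. As $H(1+2\gamma)<1$, Dirichlet's formula bounds the remaining integral by $C^n(t-s)^{n\alpha}/\Gamma(1+n\alpha)$. Stirling's formula finishes the proof.
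\end{proof}

\section{Continuity of the local time and moment bounds}\label{sec:moments}

We write $\|\cdot\|_n$ for the norm of $L^n(\PP)$.

\begin{theorem}\label{thm:moments}
The process $Z$ has a jointly continuous local time. With $\gamma,\alpha$ as in Proposition \ref{prop:int}, for $n\ge1$, $0\le s<t$ and $x,y\in\R$,
\begin{align}
\|L(x,[s,t])\|_n&\le Cn^H(t-s)^{1-H},\label{eq:m1}\\
\|L(x,[s,t])-L(y,[s,t])\|_n&\le Cn^{H(1+\gamma)}(t-s)^\alpha|x-y|^\gamma.\label{eq:m2}
\end{align}
\end{theorem}

\begin{proof}
The function
\[
L_\ep(x,[s,t])=\frac1{2\pi}\int_s^t\int_\R e^{i\xi(Z_u-x)-\ep\xi^2}\,d\xi\,du
\]
is the convolution of the occupation measure with a Gaussian kernel. Expand an even power and use $|e^{i\xi x}-e^{i\xi y}|\le2|\xi|^\gamma|x-y|^\gamma$. Proposition \ref{prop:int} then gives \eqref{eq:m1} and \eqref{eq:m2} for $L_\ep$, uniformly in $\ep$. The case $n=2$ and dominated convergence show that $L_\ep(x,[0,t])$ converges in $L^2$ as $\ep\to0$. By Kolmogorov's criterion, a H\"older norm of $L_\ep$ on each compact set is bounded in probability. Hence the convergence is locally uniform, in probability. The limit is a continuous occupation density and inherits the bounds. Stationarity of the increments extends the construction to negative times.
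\end{proof}

By continuity, almost surely, for every $x$, $L(x,\cdot)$ is a locally finite measure without atoms, carried by $Z^{-1}(x)$. The next lemma allows us to discretize time and space at a polynomial cost.

\begin{lemma}\label{lem:regular}
For each $B\ge1$ there is $A=A(B)\ge B$ with the following property. For all large $T$ there is an event $\Omega_T(B)$ of probability at least $1-e^{-T^2}$ on which $\sup_{[0,T]}|Z|\le T^A$ and
\[
|Z_t-Z_s|+|L(x,t)-L(y,s)|\le T^{-B}
\]
for all $s,t\in[0,T]$ and $x,y\in\R$ with $|t-s|+|x-y|\le T^{-A}$.
\end{lemma}

\begin{proof}
Take $\gamma=\frac{1-H}{4H}$ and $n=\lceil T^3\rceil$. Hypercontractivity gives $\|Z_t-Z_s\|_n\le n^{q/2}|t-s|^H$. Together with Theorem \ref{thm:moments}, this shows that $X(x,t)=(Z_t,L(x,t))$ satisfies
\[
\|X(p)-X(p')\|_n\le CT^{3q+1}|p-p'|^\gamma
\]
on each unit square $Q\subset\R\times[0,T]$. Let $w_Q$ be the modulus of continuity of $X$ on $Q$. The $k$th dyadic grid of $Q$ has at most $C4^k$ edges, so chaining gives, for $h\le1$ and large $T$,
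\[
\|w_Q(h)\|_n\le CT^{3q+1}\sum_{2^{-k}\le2h}4^{k/n}2^{-k\gamma}\le CT^{3q+1}h^{\gamma/2}.
\]
By Markov's inequality, $w_Q(h)\le eCT^{3q+1}h^{\gamma/2}$ with probability at least $1-e^{-n}$. Use this first with $h=1$ on $O(T)$ squares, to get $\sup_{[0,T]}|Z|\le T^{3q+3}$. Then $L(x,T)=0$ for $|x|>T^{3q+3}$. Use it again with $h=T^{-A}$ and $A$ large, on polynomially many overlapping squares covering $[-T^{3q+3}-1,T^{3q+3}+1]\times[0,T]$.
\end{proof}

\section{Exact tail estimates}\label{sec:tails}

In this section we prove \eqref{eq:kappa} and \eqref{eq:theta}. In both cases we select a piece of path that almost returns to its starting level, and repeat it by reflection.

A \emph{block} $E$ of length $\ell>0$ is a Borel set of continuous functions $f$ on $[0,\ell]$ with $f(0)=0$. Its \emph{mirror image} is $E^*=\{f^*:f\in E\}$, where $f^*(t)=f(\ell)-f(\ell-t)$. A \emph{word} $U=E_1\cdots E_m$ is a finite sequence of blocks, and $U^*=E_m^*\cdots E_1^*$. Let $s_j$ be the total length of the first $j$ blocks. We say that $U$ \emph{occurs} if $Z_{s_{j-1}+\cdot}-Z_{s_{j-1}}\in E_j$ for all $j$, and we denote the probability of this event by $[U]$. The empty word has probability one. The second structural lemma is the following.

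\begin{lemma}\label{lem:chess}
For all words $U,V$,
\begin{equation}\label{eq:rp}
[UV]^2\le[UU^*]\,[V^*V].
\end{equation}
For all blocks $E_j$ and integers $N_j\ge1$,
\begin{equation}\label{eq:chess}
[E_1\cdots E_m]\le\prod_{j=1}^m\big[(E_jE_j^*)^{N_j}\big]^{\rho/(2N_j)},
\qquad \rho=\prod_{j=2}^m\Big(1-\frac1{N_j}\Big).
\end{equation}
In particular, $[(EE^*)^N]\ge[E]^{2N}$ for every block $E$.
\end{lemma}

We begin with a crude lower bound.

\begin{lemma}\label{lem:crude}
For large $T$, $\PP(\sup_{[0,T]}|Z|\le1)\ge T^{-CT}$.
\end{lemma}

\begin{proof}
Almost surely $Z$ is not injective on $[0,1]$. Otherwise each atomless measure $L(x,\cdot)$ would vanish there, whereas $\int L(x,1)\,dx=1$. The paths are also $\frac12$-H\"older. Hence there are $K\ge1$ and $p>0$ such that, with probability at least $p$, the $\frac12$-H\"older constant on $[0,1]$ is at most $K$ and $Z_s=Z_t$ for some $s,t\in[0,1]$ with $t-s\ge2/K$.

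For an integer $N\ge K$, round $s$ and $t$ down to multiples of $N^{-2}$. By a union bound and stationarity, there is $\ell\in[1/K,1]$ for which the block
\[
E=\{f:|f(\ell)|\le2K/N,\ \max f-\min f\le K\}
\]
has $[E]\ge p(N^2+1)^{-2}$. When $(EE^*)^N$ occurs, $|Z|\le5K$ on $[0,2N/K]$. By Lemma \ref{lem:chess} this has probability at least $N^{-CN}$ for large $N$, and the claim follows by scaling.
\end{proof}

We shall use twice the following observation. Suppose that a function $\Lambda\ge0$ is finite for large $T$ and satisfies
\begin{equation}\label{eq:extra}
\Lambda(S)\le\Lambda(T)+T^{-1/3}\qquad\text{for all large $T$ and all }S\in[T^2,T^4].
\end{equation}
Then $\Lambda$ has a finite limit at infinity. Indeed, iteration along $T,T^2,T^4,T^8,\dots$ gives $\Lambda(S)\le\Lambda(T)+\sum_{i\ge0}T^{-2^i/3}$ for all $S\ge T^2$. So $\limsup\Lambda$ is finite and at most $\liminf\Lambda$.

\begin{proof}[Proof of \eqref{eq:kappa}]
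Write
\[
\PP(\osc([0,T])\le2)=e^{-T\lambda(T)},\qquad \PP\Big(\sup_{[0,T]}|Z|\le1\Big)=e^{-T\mu(T)}.
\]
By \eqref{eq:anti} and Lemma \ref{lem:crude}, $c\le\lambda(T)\le\mu(T)\le C\log T$ for large $T$. We claim that, for large $T$,
\begin{equation}\label{eq:claim}
\mu(S)\le\lambda(T)+T^{-1/3}\qquad(T^2\le S\le T^4).
\end{equation}
Then $\lambda$ satisfies \eqref{eq:extra} and converges to some $\kappa\in(0,\infty)$. Since $\lambda(T^2)\le\mu(T^2)\le\lambda(T)+T^{-1/3}$, the function $\mu$ has the same limit. Scaling with $\ep=T^{-H}$ gives \eqref{eq:kappa}. It remains to prove \eqref{eq:claim}.

\smallskip\noindent\textbf{Step 1: cutting the path.}
Call $[s,t]$ a \emph{loop} if $Z_s=Z_t$ and $|Z_u-Z_s|\le1$ for all $u\in[s,t]$. Suppose that $\osc(J)\le2w\le2$. The first and last times in $J$ at which $Z$ equals the midpoint of its range on $J$ bound a loop. On each of the two remaining intervals the oscillation is at most $w$. Iterate this $k$ times, where $\sqrt T\le2^k<2\sqrt T$. If $\osc([0,T])\le2$, we obtain a partition of $[0,T]$ into at most $4\sqrt T$ intervals. Each of them is a loop or has oscillation at most $2/\sqrt T$.

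\smallskip\noindent\textbf{Step 2: choosing one word.}
Put $\delta=T^{-6}$. On $\Omega_T(6)$, round all the partition points down to multiples of $T^{-A(6)}$, and discard intervals of length zero. On a rounded interval of length $\ell\ge1$, the increments of $Z$ belong to one of the blocks
\[
\mathcal L_\ell=\{|f(\ell)|\le2\delta,\ \max|f|\le1+2\delta\},\qquad
\mathcal S_\ell=\{\max f-\min f\le3/\sqrt T\}.
\]
To an interval of length less than $1$ we assign the block of all paths. At most $\exp(C\sqrt T\log T)$ words arise in this way, and $e^{-T^2}\le\frac12e^{-T\lambda(T)}$. Hence one of these words satisfies
\begin{equation}\label{eq:word}
[E_1\cdots E_m]\ge\exp\big(-T\lambda(T)-C\sqrt T\log T\big).
\end{equation}
Here $m\le4\sqrt T$, and the lengths satisfy $\ell_j\le T$ and $\sum_{j:\,\ell_j\ge1}\ell_j\ge T-5\sqrt T$.

\smallskip\noindent\textbf{Step 3: reflecting.}
Put $S'=S(1+1/T)^{1/H}$ and $N_j=\lceil S'/(2\ell_j)\rceil\ge T/2$. We show that
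\begin{equation}\label{eq:zj}
[(E_jE_j^*)^{N_j}]\le e^{-S\mu(S)}\qquad\text{if }\ell_j\ge1 .
\end{equation}
Suppose $E_j=\mathcal L_{\ell_j}$. When this word occurs, $|Z|\le1+4(N_j+1)\delta\le1+1/T$ on $[0,S']$, because $N_j\le2T^4$. Thus \eqref{eq:zj} follows by scaling. Suppose instead $E_j=\mathcal S_{\ell_j}=E_j^*$. By \eqref{eq:anti} and $1/H>1$, the probability is at most $\exp(-cS\sqrt T)$. This suffices, since $\mu(S)\le C\log T$.

Now $\rho\ge1-8/\sqrt T$ in \eqref{eq:chess}, and $S/(2N_j)\ge\ell_jS/(S'+2T)\ge(1-C/T)\ell_j$. Therefore \eqref{eq:chess} and \eqref{eq:zj} give
\[
[E_1\cdots E_m]\le\exp\big(-(1-C/\sqrt T)\,T\mu(S)\big).
\]
Comparison with \eqref{eq:word} yields $\mu(S)\le\lambda(T)+CT^{-1/2}\log T$, which proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:theta}]
Write $\PP(L^*([0,T])\ge T)=e^{-T\Lambda(T)}$. By scaling, this probability equals $\PP(L^*([0,1])\ge T^H)$. Let $A=A(1)$.

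\smallskip\noindent\textbf{Step 1: bounds on $\Lambda$.}
Since $T=\int L(x,T)\,dx\le L^*([0,T])\osc([0,T])$, \eqref{eq:kappa} gives $\Lambda(T)\le C$ for large $T$. On $\Omega_T(1)$,
\[
L^*([0,T])\le1+\max\{L(x,T):x\in T^{-A}\Z,\ |x|\le T^A\}.
\]
By \eqref{eq:m1} and Markov's inequality, $\PP(L(x,T)\ge T-1)\le e^{-n}$ for $n=\lfloor cT\rfloor$, if $c$ is small. Hence $\liminf\Lambda>0$.

\smallskip\noindent\textbf{Step 2: choosing one block.}
Put $\eta=\frac12T^{-A}$ and $\delta=T^{-A-6}$. On the event
\[
\{L^*([0,T])\ge T\}\cap\Omega_T(1)\cap\Omega_T(A+6),
\]
choose $x$ with $L(x,T)\ge T$. Let $s,t$ be the first and last visits to $x$ in $[0,T]$, so that $L(x,[s,t])\ge T$. Round them down to multiples $s',t'$ of $T^{-A(A+6)}$. Then $|Z_{s'}-x|\le\delta$ and $|Z_{t'}-x|\le\delta$. Also $L(y,[s',t'])\ge T-1$ whenever $|y-Z_{s'}|\le\eta$. There are polynomially many pairs $(s',t')$. So for some $\ell\in(0,T]$ the block
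\[
E=\big\{f:|f(\ell)|\le2\delta,\ |\{u\le\ell:|f(u)|\le\eta\}|\ge2\eta(T-1)\big\}
\]
satisfies $[E]\ge T^{-C}e^{-T\Lambda(T)}$.

\smallskip\noindent\textbf{Step 3: reflecting.}
Let $T^2\le S\le T^4$ and $N=\lceil S(1-2/T)^{-1/H}/(2T)\rceil\le T^4$. When $(EE^*)^N$ occurs, $Z$ spends a time at least $4N\eta(T-1)$ in $[-\eta',\eta']$ during $[0,2NT]$, where
\[
\eta'=\eta+(4N+2)\delta\le\eta(1+1/T).
\]
Hence $L^*([0,2NT])\ge2N(T-2)$. By scaling, this last event has probability
\[
\PP\big(L^*([0,1])\ge(2NT)^H(1-2/T)\big)\le e^{-S\Lambda(S)}.
\]
Lemma \ref{lem:chess} now gives $S\Lambda(S)\le2N(T\Lambda(T)+C\log T)$. As $2NT\le S(1+C/T)$ and $\Lambda$ is bounded, \eqref{eq:extra} holds. Thus $\Lambda$ converges to some $\theta\in(0,\infty)$, which is the assertion on $L^*$.

\smallskip\noindent\textbf{Step 4: the level zero.}
Let $\mathcal A_T$ be the set of $f\in C[0,T]$ that spend a time at least $2\eta(T-1)$ in $[-\eta,\eta]$. Then $\PP(Z\in\mathcal A_T)\ge[E]\ge e^{-\theta T-o(T)}$. If $Z$ is uniformly within $\delta$ of an element of $\mathcal A_T$, then $L(y,T)\ge T-2$ for some $|y|\le\eta+\delta$. On $\Omega_T(1)$ this implies $L(0,T)\ge T-3$.

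Rescale to $[0,1]$ and put $u=(T-3)T^{H-1}\sim T^H$. We obtain a constant $b_0$ and Borel sets $\mathcal A(u)\subset C[0,1]$ such that, for large $u$,
\begin{equation}\label{eq:robust}
\begin{gathered}
\PP(Z\in\mathcal A(u))\ge\exp\big(-(\theta+o(1))u^{1/H}\big),\\
\PP\big(\dist(Z,\mathcal A(u))\le u^{-b_0},\ L(0,[0,1])<u\big)\le e^{-u^2}.
\end{gathered}
\end{equation}
Here $\dist$ refers to the uniform norm. Since $1/H<2$ and $L(0,\cdot)\le L^*$, this completes the proof of \eqref{eq:theta}, and of Theorem \ref{thm:tails}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

For $J=[s,s+r]$, put $Z^J_t=r^{-H}(Z_{s+rt}-Z_s)$, $0\le t\le1$. Given $M,M'\ge2$, call $(J,M)$ and $(J',M')$ \emph{separated} if, possibly after exchanging them,
\[
M'|J'|\le|J|/M\qquad\text{or}\qquad \dist(J,J')>M|J|.
\]
The third structural lemma provides independence.

\begin{lemma}\label{lem:indep}
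There is $c_0>0$ with the following property. For every finite family of pairwise separated $(J_i,M_i)$, there are independent continuous processes $\widetilde Z^i$ such that, for all $p\ge1$,
\[
\PP\Big(\sup_{[0,1]}|Z^{J_i}-\widetilde Z^i|>M_i^{-c_0}\Big)\le C_pM_i^{-p}.
\]
\end{lemma}

We treat local times and oscillations together. For $J=[s,s+r]$, define $F$, $G$ and $\sigma$ in one of two ways:
\begin{align*}
\text{(I)}\quad&F(J)=r^{H-1}L(Z_s,J),&&G(J)=r^{H-1}L^*(J),&&\sigma=\theta;\\
\text{(II)}\quad&F(J)=\frac{r^H}{\sup_{t\in J}|Z_t-Z_{s+r/2}|},&&G(J)=\frac{2r^H}{\osc(J)},&&\sigma=\kappa.
\end{align*}
In both cases $F\le G$, the law of $(Z^J,F(J),G(J))$ does not depend on $J$, and Theorem \ref{thm:tails} gives
\begin{equation}\label{eq:Gtail}
\PP(G(J)\ge u)=\exp\big(-(\sigma+o(1))u^{1/H}\big).
\end{equation}
Moreover, in both cases there are $b_0$ and sets $\mathcal A(u)$ such that \eqref{eq:robust} holds with $\sigma$ and $F([0,1])$ in place of $\theta$ and $L(0,[0,1])$. In case (II), take $b_0=3$ and
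\[
\mathcal A(u)=\{f:\max|f-f(1/2)|\le1/(u+1)\}.
\]
The second event in \eqref{eq:robust} is then empty for large $u$. The first bound follows from \eqref{eq:kappa} and $[E^*E]\ge[E]^2$, applied to the block $E=\{\max|f|\le1/(u+1)\}$ of length $1/2$.

Put $\pi(u)=\PP(Z\in\mathcal A(u))$. If the $(J_i,M_i)$ are pairwise separated, the $u_i$ are large and $2M_i^{-c_0}\le u_i^{-b_0}$, then
\begin{equation}\label{eq:trials}
\PP\big(F(J_i)<u_i\text{ for all }i\big)\le\exp\Big(-\sum_i\pi(u_i)\Big)+\sum_i\big(2C_pM_i^{-p}+e^{-u_i^2}\big).
\end{equation}
To see this, consider the independent events $\{\dist(\widetilde Z^i,\mathcal A(u_i))\le M_i^{-c_0}\}$. The $i$th has probability at least $\pi(u_i)-C_pM_i^{-p}$. So none of them occurs with probability at most $\prod_i(1-\pi(u_i))+\sum_iC_pM_i^{-p}$. On the $i$th event we have $F(J_i)\ge u_i$, outside a set of probability $C_pM_i^{-p}+e^{-u_i^2}$.

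\begin{proposition}\label{prop:laws}
Fix $s\in\R$, $\tau\in[0,1]$ and a compact interval $I$ of positive length. Put $J_r=[s-\tau r,s+(1-\tau)r]$. In both cases, almost surely,
\begin{align}
\limsup_{J\ni s,\ |J|\to0}\frac{G(J)}{(\log\log|J|^{-1})^H}&\le\sigma^{-H},&
\limsup_{J\subset I,\ |J|\to0}\frac{G(J)}{(\log|J|^{-1})^H}&\le\sigma^{-H},\label{eq:up}\\
\limsup_{r\to0}\frac{F(J_r)}{(\log\log r^{-1})^H}&\ge\sigma^{-H},&
\liminf_{n\to\infty}\sup_{J\subset I,\ |J|=1/n}\frac{F(J)}{(\log n)^H}&\ge\sigma^{-H}.\label{eq:low}
\end{align}
\end{proposition}

\begin{proof}
Fix $\lambda>1$. Let $\mathcal D_k$ consist of the intervals of length $\lambda^{-k}$ with left endpoint in $(\lambda^{-k}-\lambda^{-k-1})\Z$. If $\lambda^{-k-1}<|J|\le\lambda^{-k}$, then $J$ lies in a member of $\mathcal D_{k-1}$ and contains a member of $\mathcal D_{k+2}$. Let $J'$ be the former in case (I) and the latter in case (II). Then $G(J)\le\lambda^2G(J')$.

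For each $k$, there are $O(1)$ possible $J'$ if $J\ni s$, and $O(\lambda^k)$ if $J\subset I$. Apply \eqref{eq:Gtail} with $u=(\lambda\sigma^{-1}\log k)^H$ in the first situation and $u=(\lambda\sigma^{-1}k\log\lambda)^H$ in the second. The union bounds are summable in $k$. The Borel--Cantelli lemma gives \eqref{eq:up} on letting $\lambda\downarrow1$.

For the first bound in \eqref{eq:low}, fix $\ep\in(0,1)$ and put
\[
r_k=k^{-2k},\qquad M_k=k,\qquad u_k=\big((1-\ep)\sigma^{-1}\log k\big)^H.
\]
The pairs $(J_{r_k},M_k)$ are separated, and $\log\log r_k^{-1}\sim\log k$. For large $k$ we have $\pi(u_k)\ge k^{-1+\ep/2}$ and, since $2H>1$, $e^{-u_k^2}\le k^{-3}$. Thus \eqref{eq:trials} gives
\begin{equation}\label{eq:quant}
\PP\big(F(J_{r_k})<u_k\text{ for all }k\in[n,2n]\big)\le Cn^{-2},
\end{equation}
with $C$ independent of $s$. Apply the Borel--Cantelli lemma and let $\ep\downarrow0$.

For the second bound, fix $\ep\in(0,1/3)$. Choose at least $cn^{1-\ep}$ subintervals of $I$ of length $1/n$, at mutual distances greater than $n^{\ep-1}$. Take $M_i=n^\ep$ and $u_i=((1-3\ep)\sigma^{-1}\log n)^H$, so that $\pi(u_i)\ge n^{-1+2\ep}$ for large $n$. With $p$ large, the right side of \eqref{eq:trials} is at most $\exp(-cn^\ep)+Cn^{-2}$. We conclude as before.
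\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:chung}]
Let $J=[t-r,t+r]$. In case (I), $L^*(J)=(2r)^{1-H}G(J)$. In case (II), $\sup_{|h|\le r}|Z_{t+h}-Z_t|=(2r)^H/F(J)$. Since $F\le G$, Proposition \ref{prop:laws} with $\tau=1/2$ gives both statements at the fixed time $s$. It also gives both uniform statements along $r=1/(2n)$, if we apply \eqref{eq:up} to a slightly larger interval than $I$. The functions $\sup_{t\in I}L^*([t-r,t+r])$ and $\inf_{t\in I}\sup_{|h|\le r}|Z_{t+h}-Z_t|$ are nondecreasing in $r$, so the limits hold as $r\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hausdorff}]
Step 1 is a density argument in the manner of Rogers and Taylor \cite{RT}. Step 2 adapts the covering method of Talagrand \cite{Tal} and Xiao \cite{Xiao}.

We use Vitali's lemma \cite[2.8.5--2.8.6]{Federer}. A family of compact intervals of positive and bounded lengths has a disjoint subfamily $(J_i)$ whose concentric dilates $5J_i$ cover its union. If each point of a set $X$ lies in arbitrarily short members of the family, one can also arrange that $X\subset\bigcup_{i\le n}J_i\cup\bigcup_{i>n}5J_i$ for every $n$.

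\smallskip\noindent\textbf{Step 1: typical times.}
Put $d=\theta^{-H}$, and let $\mathcal T$ be the random Borel set of times $s$ with
\[
\limsup_{J\ni s,\ |J|\to0}\frac{L(Z_s,J)}{\phi(|J|)}=d.
\]
By Proposition \ref{prop:laws}, case (I) with $\tau=0$, each fixed $s$ belongs to $\mathcal T$ almost surely. By Fubini's theorem, $|\R\setminus\mathcal T|=0$ almost surely. The occupation formula then gives $L(x,\R\setminus\mathcal T)=0$ for almost every $x$.

Let $X\subset Z^{-1}(x)\cap\mathcal T$ be a bounded Borel set, and put $\mu=L(x,\cdot)$. We claim that $\mu(X)=d\,\HH(X)$. For $d'>d$, the sets
\[
X_j=\{s\in X:\mu(J)\le d'\phi(|J|)\text{ for all $J\ni s$ with }|J|<1/j\}
\]
increase to $X$. They satisfy $\mu(X_j)\le d'\HH(X)$ by the definition of $\HH$. Hence $\mu(X)\le d\,\HH(X)$.

Conversely, let $0<d'<d$ and let $O\supset X$ be open and bounded. Apply Vitali's lemma to the intervals $J\subset O$ with $|J|<\delta$ and $\mu(J)\ge d'\phi(|J|)$. The selected intervals satisfy $\sum_i\phi(|J_i|)\le\mu(O)/d'$, and $\phi(5r)\le5\phi(r)$ for small $r$. Letting $n\to\infty$ and then $\delta\to0$, we get $\HH(X)\le\mu(O)/d'$. The claim follows by outer regularity of $\mu$.

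\smallskip\noindent\textbf{Step 2: the other times.}
Call $X\subset\R$ \emph{negligible} if $\HH(Z^{-1}(x)\cap X)=0$ for almost every $x$. Define the \emph{cost} of a countable family of intervals as
\[
\sum_J\phi(|J|)\osc(J)=\int_\R\sum_J\phi(|J|)\one_{\{x\in Z(J)\}}\,dx.
\]
By Fatou's lemma, $X$ is negligible if it has a sequence of covers whose mesh and cost tend to zero. We show that $[0,1]\setminus\mathcal T$ is almost surely negligible. The same argument applies to every unit interval.

Call $s$ \emph{$n$-good} if, for some $k\in[n,2n]$, the interval $J$ with centre $s$ and length $r_k$ satisfies $\phi(|J|)\osc(J)\le K|J|$. We apply \eqref{eq:quant} in case (II), with $\tau=\ep=1/2$. It shows that, for a suitable constant $K$, each $s$ fails to be $n$-good with probability at most $Cn^{-2}$. Let $V$ be the set of centres of arbitrarily short intervals $J$ with
\begin{equation}\label{eq:flat}
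\phi(|J|)\osc(J)\le2K|J|.
\end{equation}

The set $V\setminus\mathcal T$ lies in an open set $O$ of arbitrarily small Lebesgue measure. Apply Vitali's lemma to the middle fifths of the intervals $J\subset O$ that satisfy \eqref{eq:flat}. This gives a cover of $V\setminus\mathcal T$ with mesh at most $|O|$ and cost at most $10K|O|$. So $V\setminus\mathcal T$ is negligible.

Next, cut $[0,1]$ into intervals of length $h_n=r_{2n}/2$. Let $\mathcal B_n$ be the family of those whose midpoint is not $n$-good. Suppose that $s\in[0,1]$ is not covered by $\mathcal B_n$. Then $s$ is within $r_{2n}/4$ of an $n$-good point. Hence, for some $k\in[n,2n]$, the interval with centre $s$ and length $r_k/2$ satisfies \eqref{eq:flat}. It follows that each point of $[0,1]\setminus V$ is covered by $\mathcal B_n$ for all large $n$.

By the Cauchy--Schwarz inequality, the expected cost of $\mathcal B_n$ is at most
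\[
h_n^{-1}\phi(h_n)\,\|\osc([0,h_n])\|_2\,(Cn^{-2})^{1/2}\le C(\log n)^H/n.
\]
So the cost tends to zero almost surely along a subsequence. For each $m$, the set of points covered by every $\mathcal B_n$ with $n\ge m$ is therefore negligible, and so is $[0,1]\setminus V$.

Steps 1 and 2 show that, almost surely, \eqref{eq:haus} holds for almost every $x$.

\smallskip\noindent\textbf{Step 3: a prescribed level.}
Both sides of \eqref{eq:haus} are Borel measures, so it is enough to test the identity on compact intervals with rational endpoints. In particular, the set of $(x,\omega)$ for which it fails is measurable. Let $p(x)$ be the probability that it fails at the level $x$. By Fubini's theorem, $p=0$ almost everywhere.

For $\lambda>0$, the process $\lambda^{-H}Z_{\lambda\,\cdot}$ has the law of $Z$ and has local time $\lambda^{H-1}L(\lambda^Hx,\lambda B)$. Also $\HH(\lambda X)=\lambda^{1-H}\HH(X)$. Hence $p(\lambda^Hx)=p(x)$, and so $p(x)=0$ for every $x\ne0$.

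Finally, $Z$ spends zero time in any Lebesgue null set of levels. Thus, almost surely, \eqref{eq:haus} holds at the level $Z_s$ for almost every $s$. For some deterministic $s$, it therefore holds almost surely at the level $Z_s$. Since $Z_{s+\cdot}-Z_s$ has the law of $Z$, we get $p(0)=0$.
\end{proof}

\section{Technical results}\label{sec:technical}

\subsection{White noise on the set of intervals}

Consider a white noise $W$ on a non-atomic $\sigma$-finite measure space $(\Sigma,\nu)$. Let $k_u\ge0$, $u\in\R$, be jointly measurable functions with $\int k_uk_v\,d\nu=|u-v|^{-\beta}$ for $u\ne v$. Put $c_*^2=H(2H-1)/q!$ and
\begin{equation}\label{eq:general}
Z_t=c_*I_q\Big(\int_0^tk_u^{\otimes q}\,du\Big),\qquad
Y(\psi)=I_1\Big(\int\psi(u)k_u\,du\Big)\quad(\psi\in C_c^\infty(\R)).
\end{equation}
The Gaussian process $Y$ has covariance $\iint\psi(u)\psi'(v)|u-v|^{-\beta}\,du\,dv$. Let $\varrho_\ep$ be an even, compactly supported mollifier. Put $Y_\ep(u)=Y(\varrho_\ep(u-\cdot))$, and let $\sigma_\ep^2$ be its variance. If $\mathrm{He}_q$ is the monic Hermite polynomial, then
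\begin{equation}\label{eq:wick}
Z_t-Z_s=c_*\lim_{\ep\to0}\int_s^t\sigma_\ep^q\,\mathrm{He}_q\big(Y_\ep(u)/\sigma_\ep\big)\,du\qquad\text{in }L^2(\PP).
\end{equation}
Indeed, the integrand equals $I_q((\int\varrho_\ep(u-v)k_v\,dv)^{\otimes q})$. Expanding the squared $L^2$ error gives three terms. Up to constants, they are integrals over $[s,t]^2$ of the $q$th power of $|u-v|^{-\beta}$, mollified twice, once or not at all. These mollifications converge in $L^q_{\rm loc}$ because $q\beta<1$, so the error tends to zero.

By \eqref{eq:wick}, the law of $Z$ does not depend on the choice of $k_u$. A multiple of $k_u(x)=(u-x)_+^{-(1+\beta)/2}$ gives \eqref{eq:def}. We use instead
\begin{gather*}
\Sigma=\{(a,b)\in\R^2:a<b\},\qquad \nu(da\,db)=\beta(1+\beta)(b-a)^{-2-\beta}\,da\,db,\\
k_u=\one_{C_u},\qquad C_u=\{(a,b):a<u<b\}.
\end{gather*}
Direct integration gives
\begin{equation}\label{eq:nu}
\nu(C_u\cap C_v)=|u-v|^{-\beta},\qquad \nu(C_u\cap\{b-a>M\})=(1+\beta)M^{-\beta}.
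\end{equation}
Translations of $\R$ preserve $\nu$, and dilation by $r$ multiplies the measure of a set by $r^{-\beta}$.

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Let $A_k$ be the set of $(a,b)$ with $a$ in the open first third of $J_k$ and $b$ in its open last third. These sets are disjoint and have finite positive measure. So the functions $e_k=\nu(A_k)^{-1/2}\one_{A_k}$ are orthonormal. Complete them to an orthonormal basis $(e_l)_{l\ge1}$ of $L^2(\nu)$. Put $g_l=I_1(e_l)$ and $\mathcal G=\sigma(g_l:l>m)$.

We have $\Delta(J)=c_*I_q(f_J)$ with $f_J=\int_J\one_{C_u}^{\otimes q}\,du$. Expand it in products of Hermite polynomials of the $g_l$. If $J$ does not overlap $J_k$, then $f_J$ vanishes whenever one of its arguments lies in $A_k$. In that case $g_k$ does not appear in the expansion. This proves (ii), and shows that $\Delta(J_k)$ is a polynomial in $g_k$ of degree at most $q$ with $\mathcal G$-measurable coefficients. The coefficient of $g_k^q$ is
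\[
c_*\langle f_{J_k},e_k^{\otimes q}\rangle=c_*\int_{J_k}\Big(\frac{\nu(C_u\cap A_k)}{\nu(A_k)^{1/2}}\Big)^qdu.
\]
By scaling, this is a positive constant times $|J_k|^{1-q\beta/2}=|J_k|^H$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:indep}]
Let $D(J,M)$ be the set of $(a,b)$ such that $[a,b]$ meets $J$ and $|J|/M<b-a\le M|J|$. Separated pairs give disjoint sets. Define $\widetilde Z^i$ in the same way as $Z^{J_i}$, with $C_u$ replaced by $C_u\cap D(J_i,M_i)$. These processes depend on the restrictions of $W$ to disjoint sets, so they are independent.

To estimate the error we may assume $J=[0,1]$. Put $D=D(J,M)$ and $R=Z-\widetilde Z$. Then
\[
\E(R_t-R_s)^2=c_*^2q!\iint_{[s,t]^2}\big(\nu(C_u\cap C_v)^q-\nu(C_u\cap C_v\cap D)^q\big)\,du\,dv\le|t-s|^{2H}.
\]
The region $|u-v|\le1/M$ contributes at most $CM^{1-2H}$. Outside this region, every element of $(C_u\cap C_v)\setminus D$ has $b-a>M$. By \eqref{eq:nu}, the integrand there is at most $CM^{-\beta}|u-v|^{-(q-1)\beta}$. Hence we also have $\E(R_t-R_s)^2\le CM^{-c_1}$, where $c_1=\min(\beta,2H-1)$.

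Taking the geometric mean of the two bounds and using hypercontractivity, we get
\[
\|R_t-R_s\|_p\le C_pM^{-c_1/4}|t-s|^{H/2}.
\]
For large $p$, Kolmogorov's criterion gives a continuous version with $\|\sup_{[0,1]}|R|\|_p\le C_pM^{-c_1/4}$. Markov's inequality proves the lemma with $c_0=c_1/8$.
\end{proof}

\subsection{Reflection positivity}

\begin{proof}[Proof of Lemma \ref{lem:chess}]
Time reversal preserves the law of $Y$. It therefore induces an isometric involution $\Phi\mapsto\check\Phi$ on square integrable functionals of $Y$. By \eqref{eq:wick}, it sends $Z_t$ to $-Z_{-t}$. Let $\mathcal F_+$ be the completed $\sigma$-field generated by the $Y(\psi)$ with $\psi\in C_c^\infty(0,\infty)$. By \eqref{eq:wick} and continuity, $(Z_t)_{t\ge0}$ is $\mathcal F_+$-measurable.

We first show that the symmetric form $\E[\check\Phi\Psi]$ is positive semidefinite on $L^2(\mathcal F_+)$. The argument is the standard one for Gaussian fields \cite[\S6.2]{GJ}. The variables $e_\psi=\exp(Y(\psi)-\frac12\E Y(\psi)^2)$, with $\psi\in C_c^\infty(0,\infty)$, span a dense subspace. They satisfy
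\[
\E[\check e_\psi e_{\psi'}]=\exp\iint\psi(u)\psi'(v)(u+v)^{-\beta}\,du\,dv .
\]
The double integral is a positive semidefinite form, because
\[
(u+v)^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty e^{-\lambda u}e^{-\lambda v}\lambda^{\beta-1}\,d\lambda .
\]
By Schur's product theorem, its exponential is a positive semidefinite kernel, as required.

Let $\Phi$ and $\Psi$ be the indicators that $U^*$ and $V$ occur. If $U$ has total length $\ell$, then $\check\Phi$ is the indicator that $U$ occurs for the process $Z_{-\ell+\cdot}-Z_{-\ell}$. By stationarity of the increments,
\[
\E[\check\Phi\Psi]=[UV],\qquad \E[\check\Phi\Phi]=[UU^*],\qquad \E[\check\Psi\Psi]=[V^*V].
\]
Thus \eqref{eq:rp} is the Cauchy--Schwarz inequality.

For a word $U$ and a block $E$, put $a_n=[U(EE^*)^nU^*]$. Cut this word after the first $n-1$ of its $2n$ middle blocks. Then \eqref{eq:rp} gives $a_n^2\le a_{n-1}a_{n+1}$ for $n\ge1$. By log-convexity, $a_1\le a_0^{1-1/N}a_N^{1/N}$. By stationarity, $a_N\le[(EE^*)^N]$. With $U_j=E_1\cdots E_j$, we therefore have
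\[
[U_jU_j^*]\le[U_{j-1}U_{j-1}^*]^{1-1/N_j}\,\big[(E_jE_j^*)^{N_j}\big]^{1/N_j}.
\]
Iterate this from $j=m$ down to $j=1$, and use $[U_m]^2\le[U_mU_m^*]$. Since all the factors are at most one, \eqref{eq:chess} follows.
\end{proof}

\end{document}
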